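\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand\norm[1]{\Vert #1\Vert}
\newcommand{\mJ}{\mathscr J}
\newcommand{\mI}{\mathscr I}
\newcommand{\mK}{\mathscr K}
\newcommand{\bd}{{\ast\ast}}
\newcommand{\m}{\mathrm m}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cG}{\overline{\Gamma}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Strongly Arens irregular ideals]{The strongly Arens irregular ideals of commutative group algebras}
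\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Group algebras are always strongly Arens irregular, but their closed ideals need not be. We determine, for every locally compact Abelian group $G$, which closed ideals of $L^1(G)$ have this property.

When $G$ is compact, $L^1_E(G)$ is strongly Arens irregular if and only if $E$ is the union of a member of the coset ring and a $\Lambda(1)$-set. Equivalently, the ideal is the direct sum of an ideal with a bounded approximate identity and a reflexive ideal. A construction of Esmailvandi, Filali and Galindo therefore produces all the examples. When $G$ is not compact, a closed ideal is strongly Arens irregular if and only if the interior of its hull belongs to the open coset ring. We finally show that the decomposition obtained for compact Abelian groups fails for the compact group $S_3^{\N}$.
\end{abstract}
\maketitle

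\section{Introduction}

The second dual of a Banach algebra carries two products, introduced by Arens \cite{A}, each of them weak$^*$-continuous in one variable. The algebra is called strongly Arens irregular, or sAir, if its own elements are the only ones at which continuity in the other variable also holds \cite{DL}. The basic example is the group algebra $L^1(G)$. It was shown to be sAir by I\c{s}\i k, Pym and \"Ulger \cite{IPU} for compact groups and by Lau and Losert \cite{LL} in general. See \cite{BLP,Ne,FG} for later approaches.

The Lau--Losert theorem does not pass to closed ideals. Let $G$ be compact and Abelian, so that these ideals are the spaces $L^1_E(G)$ with $E\subseteq\widehat G$. \"Ulger \cite{U} found that $L^1_E(G)$ is Arens regular when $E$ is a Riesz set. Esmailvandi, Filali and Galindo \cite{EFG1,EFG2} then studied systematically how the Arens products depend on $E$. They proved that a nonreflexive $L^1_E(G)$ is not sAir if $E$ is a small-2 set (for recent work on these sets see \cite{Oh}). In the other direction, ideals with a bounded approximate identity (bai) are sAir, and \cite[Section 8.3]{EFG2} obtains further examples by adding a reflexive ideal to one of these. The same paper characterizes the sAir ideals $\mJ$ by the density of the span of $\mJ^\bd\cdot\mJ^*$ in $\mJ^*$. This leaves the problem of finding the ideals that satisfy the condition. As far as we know, it had not been decided even for $E=\Z\setminus\{2^n:n\in\N\}$.

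In this paper we solve the problem for all locally compact Abelian groups. For compact $G$, Theorem \ref{compact} states that
\[
L^1_E(G)\text{ is sAir}\iff E=R\cup F,\ R\text{ in the coset ring},\ F\text{ a }\Lambda(1)\text{-set}.
\]
For noncompact $G$ the answer is of a different kind. By Theorem \ref{noncompact}, only the interior of the hull matters, and it has to belong to the open coset ring. For instance, a nonzero closed ideal of $L^1(\R^d)$ or $\ell^1(\Z^d)$ is sAir exactly when its hull is nowhere dense.

Most of our effort goes into the compact case. To show that $L^1_E(G)$ is not sAir, one needs a bounded net that is asymptotically annihilated by \emph{every} measure with spectrum in $E$, while a \emph{single} function in $L^\infty(G)$ keeps it away from zero. The Riesz products of Section \ref{s:riesz} reconcile these two demands. In Section \ref{s:idem} they are used to produce idempotent measures, which are then glued together to give the set $R$. A probabilistic argument in Section \ref{s:raj} deals with $E\setminus R$. Our use of Riesz products and generalized characters to reach an idempotent is in the spirit of Host and Parreau's solution of Glicksberg's problem \cite{HP}. Section \ref{s:raj} is related to the work on $\Lambda(p)$-sets in \cite{BE,Ha}, and the noncompact case adapts the factorization method of Neufang \cite{Ne}.

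The last section contains examples. One of them shows that commutativity is essential: $L^1(S_3^\N)$ has a sAir ideal that is not the sum of an ideal with a bai and a reflexive one.

\section{Notation}

Except in Subsection \ref{s:nonab}, $G$ is a locally compact Abelian group, written additively, and $\Gamma$ is its dual, written multiplicatively. Haar measure is denoted by $\m$ and is normalized if $G$ is compact. We write $\m_L$ for the normalized Haar measure of a compact subgroup $L$, and $\widehat\mu(\gamma)=\int\overline\gamma\,d\mu$.

The \emph{coset ring} $\Omega_\Gamma$ is the Boolean algebra generated by the cosets of open subgroups of $\Gamma$. By Cohen's theorem \cite[Theorem 3.1.3]{Ru}, $R\in\Omega_\Gamma$ if and only if $\one_R$ is the transform of a measure. For compact $G$, every idempotent measure is therefore a linear combination of measures $\gamma\m_L$.

If $G$ is compact and $E\subseteq\Gamma$, then $M_E(G)$ and $L^1_E(G)$ consist of the measures and functions whose transforms vanish off $E$. The set $E$ is a \emph{$\Lambda(1)$-set} if there is $C$ such that $\norm f_1\le C\norm f_{1/2}$ for all trigonometric polynomials $f$ with spectrum in $E$. This happens if and only if $L^1_E(G)$ is reflexive \cite{BE,Ha}, that is, if and only if its unit ball is uniformly integrable.

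The first Arens product of a Banach algebra is defined by
\[
\langle\varphi\cdot f,g\rangle=\langle\varphi,fg\rangle,\qquad
\langle n\cdot\varphi,f\rangle=\langle n,\varphi\cdot f\rangle,\qquad
\langle qn,\varphi\rangle=\langle q,n\cdot\varphi\rangle ,
\]
and is weak$^*$-continuous in $q$. A commutative algebra $\mJ$ is sAir precisely when the centre of $\mJ^\bd$ is $\mJ$. Clearly a direct sum of two closed ideals is sAir if and only if both summands are. We call $q\in\mJ^\bd$ a \emph{left annihilator} if $q\mJ^\bd=\{0\}$. For compact $G$, the next lemma is a reformulation of \cite[Theorem 6.2]{EFG2}.

\begin{lemma}\label{ann}
A closed ideal $\mJ$ of $L^1(G)$ is sAir if and only if $\mJ^\bd$ has no nonzero left annihilator.
\end{lemma}

\begin{proof}
If $q$ is a left annihilator, then $\mJ q=q\mJ=\{0\}$, so $\mJ^\bd q=\{0\}$ and $q$ is central. If $\mJ$ is sAir, then $q\in\mJ$ and $q*q=0$, whence $q=0$.

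Conversely, let $q$ be central in $\mJ^\bd$, which is an ideal of $L^1(G)^\bd$. For $p\in L^1(G)^\bd$ and $n\in\mJ^\bd$ we have $qpn=pnq=pqn$. So $qp-pq$ is a left annihilator. If these are all zero, then $q$ is central in $L^1(G)^\bd$, and \cite{LL} gives $q\in L^1(G)\cap\mJ^\bd=\mJ$.
\end{proof}

\begin{lemma}\label{null}
Let $G$ be compact and let $L^1_E(G)$ be sAir. If $(f_\alpha)$ is a bounded net in $L^1_E(G)$ and $\norm{\mu*f_\alpha}_1\to0$ for every $\mu\in M_E(G)$, then $f_\alpha\to0$ weakly.
\end{lemma}

\begin{proof}
The restriction of $n\in L^1_E(G)^\bd$ to $C(G)$ is a measure $\mu\in M_E(G)$, and $fn=f*\mu$ for $f\in L^1(G)$. Every weak$^*$-cluster point of $(f_\alpha)$ is therefore a left annihilator.
\end{proof}

We also need the description of the spectrum $\Delta$ of $M(G)$ by generalized characters, see \cite[Chapter 5]{GM}. Each $\chi\in\Delta$ is a family of functions $\chi_\mu\in L^\infty(|\mu|)$, bounded by $1$ and compatible with absolute continuity. The Gelfand transform is $\widehat\mu(\chi)=\int\overline{\chi_\mu}\,d\mu$, and we write $\chi\mu$ for the measure $\chi_\mu\mu$. Under pointwise operations $\Delta$ is a compact semigroup with separately continuous product, closed under conjugation. The closure $\cG$ of $\Gamma$ in $\Delta$ is a subsemigroup, also closed under conjugation. The \emph{support} of $\chi\in\Delta$, that is, the indicator of $\{\chi\neq0\}$, is an idempotent of $\Delta$. So is the supremum of a chain of idempotents.

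An \emph{$L$-ideal} is a closed ideal $\mI$ of $M(G)$ such that $\nu\ll\tau\in\mI$ implies $\nu\in\mI$. In that case $\dist(\mu,\mI)$ is the norm of the part of $\mu$ singular to $\mI$, and
\[
\Delta_\mI=\{\chi\in\Delta:\widehat\tau(\chi)=0\text{ for all }\tau\in\mI\}
=\{\chi\in\Delta:\chi_\tau=0\text{ for all }\tau\in\mI\}
\]
is a closed ideal of $\Delta$. Let $H_\mI$ be the set of maximal idempotents of $\Delta_\mI$. By Zorn's lemma, every $\chi\in\Delta_\mI$ satisfies $\chi h=\chi$ for some $h\in H_\mI$.

\section{Riesz products and an ideal of $M(G)$}\label{s:riesz}

In this section and the next two, $G$ is compact, infinite and metrizable. We construct an $L$-ideal whose members can be flattened by a convolution, while the same convolution moves a given measure singular to the ideal onto a prescribed set. It is essential that these sets are fixed before the measures are known.

\begin{proposition}\label{detect}
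Let $S_1,S_2,\dots$ be infinite subsets of $\Gamma$. There are an $L$-ideal $\mI\supseteq L^1(G)$ and pairwise disjoint Borel sets $A_1,A_2,\dots$ in $G$ with the following properties.
\begin{enumerate}
\item The closure of each $S_n$ in $\Delta$ meets $\Delta_\mI$.
\item Let $\sigma$ be a probability measure singular to $\mI$, let $\mathscr T\subseteq\mI$ be finite and let $\varepsilon>0$. For every large enough $l$ there is a trigonometric polynomial $P\ge0$ with $\int P\,d\m=1$ such that
\[
\int_{A_l}P*\sigma\,d\m>1-\varepsilon\qquad\text{and}\qquad
\norm{(P-1)*\tau}_1<\varepsilon\quad(\tau\in\mathscr T).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Put $T_1=10$ and $T_{n+1}=\lceil\exp T_n^3\rceil$. Then $T_n\ge n$, $T_{n+1}\ge4T_n^6$ and $\sum_{i>n}4/T_i\le1/T_n$.

\emph{Step 1. The sets and the ideal.} A subset of $\Gamma\setminus\{1\}$ is \emph{dissociate} if a relation $\prod\gamma_i^{k_i}=1$ among distinct elements, with $|k_i|\le2$, forces $\gamma_i^{k_i}=1$ for all $i$. For distinct elements of such a set, and Laurent polynomials $p_i$ with exponents between $-2$ and $2$,
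\begin{equation}\label{indep}
\int\prod_ip_i(\gamma_i)\,d\m=\prod_i\int p_i(\gamma_i)\,d\m .
\end{equation}
Statement (i) is not affected by translating $S_n$. So we may assume that, for each $n$, either $S_n$ has infinitely many elements of order two or the set $\{\gamma^2:\gamma\in S_n\}$ is infinite. Any finite dissociate set can then be enlarged by an element of $S_n$. Hence there are disjoint sets $B_j\subseteq\Gamma$ of cardinality $N_j=T_{2j}^2$, with dissociate union, such that each $S_n$ contains infinitely many of them.

Let $u_\gamma=\operatorname{Re}\gamma$ and $c_\gamma=\int u_\gamma^2\,d\m\in\{\frac12,1\}$, so that
\begin{equation}\label{uu}
\int u_\gamma(z-x)u_\gamma(z-y)\,d\m(z)=c_\gamma u_\gamma(x-y).
\end{equation}
Define
\[
X_j=\frac1{\sqrt{N_j}}\sum_{\gamma\in B_j}u_\gamma,\qquad
D_j=\frac1{N_j}\sum_{\gamma\in B_j}c_\gamma u_\gamma,\qquad
C_l=\bigcup_{j\ge1}\{|X_j|\ge T_{j+l}\}.
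\]
The sets $C_l$ decrease, and we put $A_l=C_l\setminus C_{l+1}$. For $\tau\in M(G)$ let
\[
Q_j(\tau)=\iint D_j(x-y)^2\,d|\tau|(x)\,d|\tau|(y)
=\sum_{\gamma\in\Gamma}\widehat{D_j^2}(\gamma)\,\bigl|\widehat{|\tau|}(\gamma)\bigr|^2 .
\]
The first expression increases with $|\tau|$. Since $\widehat{D_j^2}\ge0$, the second then shows that $Q_j^{1/2}$ is a seminorm and that $Q_j(\nu*\tau)\le\norm\nu^2Q_j(\tau)$. Consequently
\[
\mI_0=\Bigl\{\tau\in M(G):\lim_jT_{j+k}\,Q_j(\tau)=0\text{ for every }k\in\N\Bigr\}
\]
is an ideal, stable under multiplication by bounded Borel functions. Its closure $\mI$ is an $L$-ideal. It contains $L^1(G)$ because $Q_j(\m)\le1/N_j$.

\emph{Step 2. Proof of} (i). For $\tau\in\mI_0$,
\[
\frac1{4N_j}\sum_{\gamma\in B_j}|\widehat\tau(\gamma)|^2
\le\iint D_j(x-y)\,d\tau(x)\,d\overline\tau(y)\le\norm\tau\,Q_j(\tau)^{1/2}\longrightarrow0 .
\]
So the transforms of finitely many members of $\mI_0$ can be made simultaneously small at a point of $S_n$. Statement (i) follows from the compactness of $\Delta$.

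\emph{Step 3. The polynomial $P$.} Let $\sigma,\mathscr T,\varepsilon$ be as in (ii). We shall have $\norm{P-1}_1\le2$, so by density and linearity we may assume that $\mathscr T$ consists of probability measures in $\mI_0$. Consider the sets
\[
V_{j,k}=\bigl\{x\in G:\ \sigma\{y:|D_j(x-y)|>1/T_{j+k}\}>1/T_{j+k}\bigr\},
\]
which increase with $k$. We claim that $\sigma$ is carried by $\bigcup_k\limsup_jV_{j,k}$. Otherwise there are integers $j(k)$ and a Borel set $Y$ with $\sigma(Y)>0$ that misses $V_{j,k}$ whenever $j\ge j(k)$. For these $j$ we get $Q_j(\one_Y\sigma)\le2/T_{j+k}$. As $k$ is arbitrary, $\one_Y\sigma\in\mI_0$, against the choice of $\sigma$.

Fix then $k$ with $\sigma(\limsup_jV_{j,k})>1-\varepsilon/2$, and take any $l\ge k$ with $T_l>6/\varepsilon$. For $\tau\in\mathscr T$ we eventually have $Q_j(\tau)\le 1/T_{j+l+3}\le T_{j+l+2}^{-6}$. So we can choose $j_0>l$, and then $j_1\geq j_0$, such that
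\begin{equation}\label{j0}
\sum_{j\ge j_0}T_{j+l+2}^2\,Q_j(\tau)^{1/2}<\varepsilon^2\quad(\tau\in\mathscr T),\qquad
\sigma\Bigl(\bigcup_{j=j_0}^{j_1}V_{j,k}\Bigr)>1-\frac\varepsilon2 .
\end{equation}

Let $j_0\le j\le j_1$ and write $T=T_{j+k}$. Consider the random measure $\beta=T^{-2}\sum_{i=1}^{T^2}s_i\delta_{y_i}$, where the $y_i$ have law $\sigma$, the $s_i$ are uniform on $[-1,1]$, and all are independent. Fix $x\in V_{j,k}$. With probability at least $1-e^{-T}$, some $i$ satisfies $|D_j(x-y_i)|>1/T$. Given all the other variables, the inequality $|D_j*\beta(x)|<T^{-4}$ then confines $s_i$ to an interval of length at most $2/T$. So this inequality has probability at most $e^{-T}+1/T\le 2/T$. By Fubini's theorem there is a real measure $\beta_j$, with $\norm{\beta_j}\le1$, such that
\begin{equation}\label{good}
|D_j*\beta_j(x)|\ge T_{j+k}^{-4}
\end{equation}
on $V_{j,k}$, except on a set of $\sigma$-measure at most $2/T_{j+k}$. Call $x$ \emph{good} if \eqref{good} holds for some $j\in[j_0,j_1]$. The good points have $\sigma$-measure greater than $1-\varepsilon/2-1/T_l$.

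Put $t_j=T_{j+l+1}/2$ and
\[
P(z)=\prod_{j=j_0}^{j_1}\ \prod_{\gamma\in B_j}\Bigl(1+\frac{t_j}{\sqrt{N_j}}\int u_\gamma(z+y)\,d\beta_j(y)\Bigr).
\]
Since $j_0>l$, we have $t_j\le\sqrt{N_j}$ in this product, so $P\ge0$. By \eqref{indep}, $\int P\,d\m=1$.

\emph{Step 4. The two estimates.} Let $\mathbb P_x$ be the probability measure with density $P(\cdot-x)$. By \eqref{indep}, the functions $u_\gamma$, $\gamma\in\bigcup_j B_j$, are uncorrelated under $\mathbb P_x$. So every $X_j$ has variance at most $1$. By \eqref{indep} and \eqref{uu}, the mean of $X_j$ is $t_j\,D_j*\beta_j(x)$ if $j_0\le j\le j_1$, and $0$ otherwise. Its modulus is at most $T_{j+l+1}/2$, and Chebyshev's inequality gives
\[
\mathbb P_x(C_{l+1})\le\sum_{j\geq 1}4/T_{j+l+1}^{2}\le1/T_l .
\]
If $x$ is good, then for some $j$ the modulus of the mean is at least $t_jT_{j+k}^{-4}\ge2T_{j+l}$, so $\mathbb P_x(G\setminus C_l)\le1/T_l$. Therefore
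\[
\int_{A_l}P*\sigma\,d\m=\int\mathbb P_x(A_l)\,d\sigma(x)>1-\frac\varepsilon2-\frac3{T_l}>1-\varepsilon .
\]

Let now $W_j$ be the real trigonometric polynomial with $\widehat{W_j}=|\widehat{\beta_j}|^2\widehat{D_j}$. From \eqref{indep}, \eqref{uu} and $1+s\le e^s$ we obtain
\[
\int P(z-x)P(z-x')\,d\m(z)\le\exp\Bigl(\sum_{j=j_0}^{j_1}t_j^2\,W_j(x-x')\Bigr).
\]
We have $|W_j|\le1$ and $t_j^2\exp(\sum_{i\le j}t_i^2)\le T_{j+l+2}^2$. Adding the terms of the exponent one at a time, we see that the right-hand side is at most $1+\sum_jT_{j+l+2}^2|W_j(x-x')|$. Moreover $0\le\widehat{W_j}\le\widehat{D_j}$, so $\iint W_j(x-x')^2\,d\tau(x)\,d\tau(x')\le Q_j(\tau)$ for $\tau\in\mathscr T$. Hence, by \eqref{j0},
\[
\norm{(P-1)*\tau}_2^2=\norm{P*\tau}_2^2-1\le\sum_{j\ge j_0}T_{j+l+2}^2\,Q_j(\tau)^{1/2}<\varepsilon^2.\qedhere
\]
\end{proof}

\section{Idempotent measures attached to a sAir ideal}\label{s:idem}

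We now find the member of the coset ring that accounts for the behaviour of $M_E(G)$ at infinity. Proposition \ref{detect} applies to positive measures $\sigma$, so we begin by producing positive approximate eigenvectors.

\begin{lemma}\label{eigen}
Let $\mI$ be an $L$-ideal and $h\in H_\mI$. For every finite $F\subseteq M(G)$ and $\varepsilon>0$ there is a probability measure $\sigma$, singular to $\mI$, such that
\[
\dist\bigl(\nu*\sigma-\widehat\nu(h)\sigma,\ \mI\bigr)<\varepsilon\qquad(\nu\in F).
\]
\end{lemma}

\begin{proof}
The probability measures $\omega$ with $h\omega=\omega$ form a convex semigroup $\Sigma$ that contains $\delta_0$. Put
\[
p(\mu)=\inf_{\omega\in\Sigma}\dist(\mu*\omega,\mI).
\]
The distance does not increase when $\omega$ is replaced by $\omega*\omega'$. So finitely many of these infima can be approached with the same $\omega$, and $p$ is a submultiplicative seminorm with $p(\delta_0)=1$. Using the Ces\`aro means of the powers of $\omega$, we see that $p(\omega-\delta_0)=0$ for $\omega\in\Sigma$. Hence $p(h\nu-\widehat\nu(h)\delta_0)=0$ for every $\nu\in M(G)$.

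A $p$-continuous character $\chi$ belongs to $\Delta_\mI$ and satisfies $\widehat\omega(\chi)=1$ for all $\omega\in\Sigma$, so that $\chi h=h$. By maximality, $h$ is the support of $\chi$, and thus $\chi=h$. The measure $\rho=\sum_{\nu\in F}(1-h)|\nu|$ satisfies $\widehat\rho(h)=0$. By the spectral radius formula, its convolution powers satisfy $p(\rho^n)^{1/n}\to0$. So there is $n\ge0$ with $p(\rho^{n+1})<\varepsilon p(\rho^n)$.

For a suitable $\omega\in\Sigma$, the positive measure $\sigma_0=\rho^n*\omega$ then satisfies, for all $\nu\in F$,
\[
\dist(\rho*\sigma_0,\mI)+\dist\bigl((h\nu-\widehat\nu(h)\delta_0)*\sigma_0,\mI\bigr)<\varepsilon p(\rho^n)\le\varepsilon\dist(\sigma_0,\mI).
\]
Since $|((1-h)\nu)*\sigma_0|\le\rho*\sigma_0$, it suffices to normalize the part of $\sigma_0$ singular to $\mI$.
\end{proof}

For $E\subseteq\Gamma$ and an idempotent $h\in\Delta$, put
\[
E_h=\{\gamma\in\Gamma:\widehat{h\mu}(\gamma)\ne0\text{ for some }\mu\in M_E(G)\}.
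\]

\begin{proposition}\label{finite}
Let $L^1_E(G)$ be sAir and let $\mI$ be given by Proposition \ref{detect}. There is a finite set $F\subseteq M_E(G)$ such that
\begin{equation}\label{below}
\norm f_1\le\sum_{\mu\in F}\norm{(h\mu)*f}_1
\end{equation}
for every $h\in H_\mI$ and every trigonometric polynomial $f$ with spectrum in $E_h$.
\end{proposition}

\begin{proof}
Let $(\psi_l)$ be a dense sequence in the unit ball of $C(G)$, with each term repeated infinitely often. Put $\varphi=\sum_l\psi_l\one_{A_l}\in L^\infty(G)$.

Suppose that the statement fails, and let $F\subseteq M_E(G)$ be finite. Take $h$ and $f$ violating \eqref{below}, with $\norm f_1=1$. Choose a term $\psi$ of our sequence with $|\int f\psi\,d\m-\int f\varphi\,d\m|>1/2$. Choose also a finite set $F'$ with $F\subseteq F'\subseteq M_E(G)$ such that, for each $\gamma$ in the spectrum of $f$, some $\nu\in F'$ has $\widehat{h\nu}(\gamma)\ne0$.

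Apply Lemma \ref{eigen}, with errors tending to zero, to increasing finite sets that exhaust the countable set
\[
\mathscr N=\{\gamma\nu:\gamma\in\Gamma,\ \nu\in F'\cup\{\m\}\}.
\]
We get probability measures $\sigma_r$. Apply Proposition \ref{detect}(ii) to $\sigma_r$ and to members of $\mI$ that approximate the corresponding measures $\nu*\sigma_r-\widehat\nu(h)\sigma_r$. We get indices $l_r$ with $\psi_{l_r}=\psi$, and probability densities $v_r=P_r*\sigma_r$ with $\int_{A_{l_r}}v_r\,d\m\to1$. The functions $g_r=v_r-1=(P_r-1)*\sigma_r$ satisfy $\norm{\nu*g_r-\widehat\nu(h)g_r}_1\to0$ for $\nu\in\mathscr N$. Since $\nu*(\gamma g_r)=\gamma\,((\overline\gamma\nu)*g_r)$, this means that
\begin{equation}\label{mod}
\norm{\nu*(\gamma g_r)-\widehat{h\nu}(\gamma)\,\gamma g_r}_1\longrightarrow0\qquad(\gamma\in\Gamma,\ \nu\in F'\cup\{\m\}).
\end{equation}

As $h\m=0$, the case $\nu=\m$ shows that $v_r\m\to\m$ in the weak$^*$-topology of $M(G)$. In particular $\limsup_r\norm{ug_r}_1\le2\norm u_1$ for $u\in C(G)$. With \eqref{mod} this gives
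\[
\limsup_r\norm{fg_r}_1\le2,\qquad
\limsup_r\norm{\mu*(fg_r)}_1\le2\norm{(h\mu)*f}_1<2\quad(\mu\in F).
\]
By \eqref{mod} and the choice of $F'$, the distance from $fg_r$ to $L^1_E(G)$ tends to zero. Finally $\varphi=\psi$ on $A_{l_r}$, so
\[
\int fg_r\varphi\,d\m\longrightarrow\int f\psi\,d\m-\int f\varphi\,d\m .
\]
There is therefore $f_F\in L^1_E(G)$ with $\norm{f_F}_1\le3$, $|\int f_F\varphi\,d\m|\ge1/2$ and $\norm{\mu*f_F}_1\le2$ for $\mu\in F$.

Direct the sets $F$ by inclusion. They eventually contain any given multiple of a given $\mu\in M_E(G)$, so $\norm{\mu*f_F}_1\to0$. This contradicts Lemma \ref{null}.
\end{proof}

Define $\theta\colon\cG\to\{0,1\}$ by letting $\theta(\chi)=1$ if and only if $\widehat\mu(\chi)\ne0$ for some $\mu\in M_E(G)$. Call a pair $(Z,\eta)$ \emph{admissible} if $Z$ is an ideal of the semigroup $\cG$, $\eta$ is an idempotent measure, and $\theta=\widehat\eta$ on $Z$.

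We shall use the following observation. If $\chi\in\cG$ and $L$ is a closed subgroup of $G$, then $\chi_{\m_L}$ is a weak limit of characters of $L$. It is thus either zero or a character of $L$.

\begin{lemma}\label{local}
Let $L^1_E(G)$ be sAir and let $S_1,S_2,\dots$ be infinite subsets of $\Gamma$. There is an admissible pair $(Z,\eta)$ such that $Z$ meets the closure of every $S_n$.
\end{lemma}

\begin{proof}
Take $\mI$ and $F$ from Propositions \ref{detect} and \ref{finite}. Then $Z=\cG\cap\Delta_\mI$ is a compact ideal of $\cG$ that meets the closure of every $S_n$.

Let $h\in H_\mI$, and let $(K_n)$ be an approximate identity of $L^1(G)$ made of trigonometric polynomials of norm one. The polynomials $f_n=\sum_{\gamma\in E_h}\widehat{K_n}(\gamma)\gamma$ satisfy $(h\mu)*f_n=(h\mu)*K_n$ for $\mu\in F$. By \eqref{below} they are bounded in $L^1(G)$. Hence $\one_{E_h}$ is the transform of an idempotent measure $\eta_h$. The definition of $E_h$, and \eqref{below} applied to characters, give
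\[
\widehat\mu(\chi h)=\widehat\mu(\chi h)\,\widehat{\eta_h}(\chi)\quad(\mu\in M_E(G)),\qquad
\widehat{\eta_h}(\chi)\le\sum_{\mu\in F}|\widehat\mu(\chi h)|
\]
for $\chi\in\Gamma$. By continuity the same holds for $\chi\in\cG$. Consequently
\begin{equation}\label{theta}
\theta(\chi)=\widehat{\eta_h}(\chi)=\min\Bigl\{1,\sum_{\mu\in F}|\widehat\mu(\chi)|\Bigr\}\qquad\text{if }\chi\in\cG\text{ and }\chi h=\chi .
\end{equation}
Every $\chi\in Z$ is covered by \eqref{theta} for some $h$, so $\theta$ is continuous on $Z$.

Suppose that $\chi,\chi'\in Z$ agree on all idempotent measures. Testing on the measures $\gamma\m_L$ gives $\chi_{\m_L}=\chi'_{\m_L}$ for every $L$. By the observation above and Cohen's theorem, $\xi=\chi\chi'\overline{\chi'}\in\cG$ also agrees with them on idempotent measures. Take $h,h'\in H_\mI$ with $\chi h=\chi$ and $\chi'h'=\chi'$. Then $\xi h=\xi h'=\xi$, and \eqref{theta} yields
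\[
\theta(\chi)=\widehat{\eta_h}(\chi)=\widehat{\eta_h}(\xi)=\theta(\xi)=\widehat{\eta_{h'}}(\xi)=\widehat{\eta_{h'}}(\chi')=\theta(\chi').
\]
Thus each point of $Z\cap\{\theta=1\}$ is separated from each point of $Z\cap\{\theta=0\}$ by an idempotent measure. Both sets are compact and the idempotent measures form a Boolean algebra. So there is an idempotent $\eta$ with $\widehat\eta=\theta$ on $Z$.
\end{proof}

The idempotent just found depends on the sets $S_n$. We remove this dependence by comparing components.

\begin{theorem}\label{coset}
If $L^1_E(G)$ is sAir, then there is $R\in\Omega_\Gamma$, $R\subseteq E$, such that $\widehat\mu\in c_0(\Gamma)$ for every $\mu\in M_{E\setminus R}(G)$.
\end{theorem}

\begin{proof}
Two closed subgroups of $G$ are commensurable if their intersection has finite index in both. Let $[L]$ be the commensurability class of $L$. Haar measures of subgroups in different classes are mutually singular. By Cohen's theorem, each idempotent measure is therefore, in a unique way, a finite sum of mutually singular components. The $[L]$-component is a linear combination of measures $\gamma\m_{L'}$ with $L'\in[L]$.

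If $L'$ has finite index in $L$, then $\m_{L'}\ll\m_L$. So for $\chi\in\cG$ the functions $\chi_{\m_{L'}}$, $L'\in[L]$, are either all zero or all of modulus one. In the latter case we say that $\chi$, and any set containing $\chi$, \emph{sees} $[L]$. Every point in the closure of the annihilator $L^\perp\subseteq\Gamma$ sees $[L]$.

Let $(Z,\eta)$ and $(Z',\eta')$ be admissible, and suppose that $\chi\in Z$ and $\chi'\in Z'$ see $[L]$. Then $\xi=\chi\chi'$ sees $[L]$, and $\gamma\xi\in Z\cap Z'$ for all $\gamma\in\Gamma$. Hence the measure $\overline\xi(\eta-\eta')$ has zero transform. So $\eta$ and $\eta'$ have the same $[L]$-component. Denote this common component by $\eta^{[L]}$, and put $\eta^{[L]}=0$ if no admissible pair sees $[L]$.

Only finitely many $\eta^{[L]}$ are nonzero. Otherwise, choose infinitely many distinct classes $[L_n]\ne[G]$ with $\eta^{[L_n]}\ne0$. Lemma \ref{local}, applied to the infinite sets $L_n^\perp$, would then give an idempotent measure with infinitely many nonzero components.

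We may thus define $\eta_0=\sum_{[L]}\eta^{[L]}$. The value of an idempotent at $\chi$ involves only the components that $\chi$ sees, and the same is true of $\eta_0$. So $\widehat{\eta_0}=\theta$ on $Z$ for every admissible pair $(Z,\eta)$. By Lemma \ref{local}, the closure of every infinite subset of $\Gamma$ contains a point $\chi$ with
\begin{equation}\label{agree}
\widehat{\eta_0}(\chi)=\theta(\chi).
\end{equation}

On $\Gamma$, the function $\widehat{\eta_0}$ is a linear combination of indicators of cosets. So it has finite range, and $R_0=\{\gamma\in\Gamma:\widehat{\eta_0}(\gamma)=1\}$ belongs to $\Omega_\Gamma$. On the closure of $R_0\setminus E$ we have $\widehat{\eta_0}=1$ and $\theta=0$. By \eqref{agree}, $R_0\setminus E$ is finite, and so $R=R_0\cap E\in\Omega_\Gamma$.

Finally, let $\mu\in M_{E\setminus R}(G)$ and $\varepsilon>0$. On the closure of $\{\gamma:|\widehat\mu(\gamma)|\ge\varepsilon\}$ we have $\widehat{\eta_0}\ne1$ and $\theta=1$. This set is therefore finite as well.
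\end{proof}

\section{Transforms vanishing at infinity}\label{s:raj}

It remains to study the set $E\setminus R$. The next theorem was proved for small-2 sets in \cite{EFG1}. In general the measures involved need not have absolutely continuous powers, and we argue with random translates instead.

\begin{theorem}\label{raj}
Suppose that $\widehat\mu\in c_0(\Gamma)$ for every $\mu\in M_E(G)$. If $L^1_E(G)$ is sAir, then it is reflexive.
\end{theorem}

\begin{proof}
Let $\mK$ be the unit ball of $M_E(G)$, which is weak$^*$-compact, and put $N(f)=\sup_{\mu\in\mK}\norm{\mu*f}_1$. There is $0<s\le1/8$ such that
\begin{equation}\label{peak}
\int_A|f|\,d\m\le\frac{\norm f_1}{24}+\frac{N(f)}s\qquad\text{whenever }f\in L^1_E(G)\text{ and }\m(A)\le s .
\end{equation}
Otherwise there would be a normalized sequence $(f_n)$ in $L^1_E(G)$, with $N(f_n)\to0$, that is not uniformly integrable. Such a sequence is not weakly null, against Lemma \ref{null}.

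Assume that $L^1_E(G)$ is not reflexive. We shall contradict \eqref{peak}. Fix $1<p\le3/2$ with $s^{1/p}\le2s$. Any nonzero trigonometric polynomial $g$ can be rescaled so that $\lambda^{p-1}\int_{|g|\ge\lambda}|g|\,d\m$ attains its maximum over $\lambda>0$ at $\lambda=1$. Let $a(g)=\int_{|g|\ge1}|g|\,d\m$ after this rescaling. Then, for all $\lambda>0$,
\begin{equation}\label{tails}
\int_{|g|\ge\lambda}|g|\,d\m\le a(g)\lambda^{1-p},\qquad
\int_{|g|<\lambda}|g|^2\,d\m\le2a(g)\lambda^{2-p},
\end{equation}
the second inequality being obtained by integrating the first. Since $\norm g_1\ge a(g)$, the function $\tilde g=g/\norm g_1$ satisfies $\int_{|\tilde g|\ge\lambda}|\tilde g|\,d\m\le(a(g)\lambda)^{1-p}$. For finite $W$, the unit ball of $L^1_{E\setminus W}(G)$ is not uniformly integrable. So $a(g)$ takes arbitrarily small values on polynomials with spectrum in $E\setminus W$.

We can now choose rescaled polynomials $g_n\in L^1_E(G)$ with $a_n=a(g_n)\le2^{-n}s/4$, together with polynomials $V_n$ that have pairwise disjoint spectra $W_n$ and satisfy $\norm{V_n}_1\le4$ and $V_n*g_n=g_n$. Indeed, by \cite[Theorem 2.6.8]{Ru} there is a polynomial $K$ with $\norm K_1\le2$ and $\widehat K=1$ on $\bigcup_{i<n}W_i$. Take $g_n$ with $K*g_n=0$. Then take $K'$ with $\norm{K'}_1\le2$ and $\widehat{K'}=1$ on $\bigcup_{i<n}W_i$ and on the spectrum of $g_n$, and put $V_n=K'-K$.

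The functions $e_n(\mu)=\max_{W_n}|\widehat\mu|^2$ are continuous on $\mK$ and bounded by $1$. By hypothesis they tend to zero pointwise, hence weakly in $C(\mK)$. Given $\delta>0$, Mazur's theorem provides a finite convex combination with $\sum w_ne_n\le\delta$ on $\mK$. We keep only the indices with $w_n>0$ and put $M_n=\lfloor sw_n/a_n\rfloor$, so that $3s/4\le\sum M_na_n\le s$. Define
\[
f=\sum_n\sum_{i=1}^{M_n}\epsilon_{ni}\,g_n(\cdot-x_{ni}),\qquad
A=\bigcup_{n,i}\{|g_n(\cdot-x_{ni})|\ge1\},
\]
where the $\epsilon_{ni}$ are random signs, the $x_{ni}$ have law $\m$, and all are independent. Then $f\in L^1_E(G)$ and $\m(A)\le s$.

At a fixed point of $G$, the terms of $f$ are independent symmetric variables. With probability at least $1-s$, all terms other than a given one have modulus less than $1$. Consider the disjoint events on which exactly one term has modulus at least $1$. Averaging over the signs of the other terms, we get
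\[
\Ex\int_A|f|\,d\m\ge(1-s)\sum M_na_n\ge s/2 .
\]
Cutting each term at height $\lambda=s^{1/p}$ and using \eqref{tails}, we also get
\[
\Ex\norm f_1\le s\lambda^{1-p}+(2s\lambda^{2-p})^{1/2}\le3s^{1/p}\le6s .
\]
So \eqref{peak} implies that $\Ex N(f)\ge s^2/4$, whatever $\delta$ is.

Now cut at an arbitrary height $\lambda$. Let $f_n'$ and $f_n''$ be the $n$-th inner sum in $f$, with $g_n$ replaced by $g_n\one_{\{|g_n|\ge\lambda\}}$ and by $g_n\one_{\{|g_n|<\lambda\}}$, respectively. Then $f=\sum V_n*(f_n'+f_n'')$. Writing $Y_n=\norm{f_n''}_2^2$, Parseval's identity gives
\[
\norm{\mu*f}_1\le4\sum_n\norm{f_n'}_1+4\Bigl(\sum_ne_n(\mu)Y_n\Bigr)^{1/2}\qquad(\mu\in\mK).
\]
Put $b=2s\lambda^{2-p}$. In a Hilbert space $\Ex\norm{\sum\epsilon_iv_i}^4\le3(\sum\norm{v_i}^2)^2$, so \eqref{tails} yields $\Ex Y_n^2\le3b^2w_n^2$. For every $t>0$ we have $Y_n\le tw_n+Y_n^2/(tw_n)$. Hence
\[
\Ex N(f)\le4s\lambda^{1-p}+4\bigl(t\delta+3b^2/t\bigr)^{1/2}.
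\]
Choosing $\lambda$ large, then $t$ large, and then $\delta$ small makes this less than $s^2/4$, a contradiction.
\end{proof}

\section{Strong Arens irregularity: compact groups}

We put the preceding sections together and remove the metrizability assumption.

\begin{theorem}\label{compact}
Let $G$ be a compact Abelian group and $E\subseteq\Gamma$. The following statements are equivalent.
\begin{enumerate}
\item $L^1_E(G)$ is sAir.
\item $E$ is the union of a member of $\Omega_\Gamma$ and a $\Lambda(1)$-set.
\item $L^1_E(G)$ is the direct sum of a closed ideal with a bai and a reflexive closed ideal.
\end{enumerate}
\end{theorem}

\begin{proof}
If $R\in\Omega_\Gamma$ and $R\subseteq E$, convolution by the corresponding idempotent splits $L^1_E(G)$ as $L^1_R(G)\oplus L^1_{E\setminus R}(G)$, and provides the first summand with a bai. So (ii) implies (iii). The second dual of an ideal with a bai has a right identity, hence no nonzero left annihilator. Reflexive ideals are trivially sAir. So (iii) implies (i), as already shown in \cite{EFG2}.

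Assume (i). If $\Gamma$ is finite, (ii) is trivial. If $\Gamma$ is countably infinite, take $R$ from Theorem \ref{coset}. The direct summand $L^1_{E\setminus R}(G)$ is sAir, and so it is reflexive by Theorem \ref{raj}. This gives (ii).

In general, let $\Gamma_0$ be a countable subgroup of $\Gamma$. The ideal $L^1_{E\cap\Gamma_0}(G)=\m_{\Gamma_0^\perp}*L^1_E(G)$ is a direct summand of $L^1_E(G)$, and can be regarded as an ideal of $L^1(G/\Gamma_0^\perp)$. By the countable case there are $R(\Gamma_0)\subseteq E\cap\Gamma_0$ and a constant $C$ with two properties: $\one_{R(\Gamma_0)}$ is the transform of a measure of norm at most $C$, and $\norm f_1\le C\norm f_{1/2}$ for polynomials with spectrum in $(E\cap\Gamma_0)\setminus R(\Gamma_0)$.

A constant that works for $\Gamma_0$ works for its subgroups, and countably many countable subgroups generate a countable one. So a single $C$ works for all $\Gamma_0$. Let $\one_R$ be a pointwise cluster point of the resulting net $(\one_{R(\Gamma_0)})$. Then $R\subseteq E$ and $\one_R$ is the transform of a measure. Every finite subset of $E\setminus R$ lies in some $(E\cap\Gamma_0)\setminus R(\Gamma_0)$. Hence $E\setminus R$ is a $\Lambda(1)$-set.
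\end{proof}

\section{Strong Arens irregularity: noncompact groups}

In this section $G$ is not compact and $\mJ$ is a closed ideal of $L^1(G)$. Let $U\subseteq\Gamma$ be the complement of its hull, that is, the open set of those $\gamma$ with $\widehat f(\gamma)\ne0$ for some $f\in\mJ$. The closure $\overline U$ and the boundary $\partial U$ are taken in $\Gamma$. For $f\in L^1(G)$ put
\[
\norm f_{\mJ}=\sup\{\norm{f*g}_1:g\in\mJ,\ \norm g_1\le1\}.
\]

We study this seminorm through the Bohr compactification $bG$. Write $\norm P_b$ for the norm of a trigonometric polynomial $P$ in $L^1(bG)$. Fix a net $(k_\alpha)$ of probability densities on $G$ such that the supports of the $\widehat{k_\alpha}$ are compact and shrink to $\{1\}$. These densities converge weak$^*$ to the Haar measure of $bG$. Since points are sets of synthesis \cite[Theorem 2.6.4]{Ru}, we also have $\norm{f*k_\alpha-\widehat f(1)k_\alpha}_1\to0$ for $f\in L^1(G)$. It follows that
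\begin{equation}\label{bohr}
\norm{Pk_\alpha}_1\to\norm P_b,\qquad\norm{f*(Pk_\alpha)}_1\to\norm{f*P}_b .
\end{equation}
If the spectrum of $P$ lies in $U$, the transform of $Pk_\alpha$ eventually has compact support in $U$, and then $Pk_\alpha\in\mJ$ \cite[Section 7.2]{Ru}.

\begin{lemma}\label{norming}
\begin{enumerate}
\item If $U$ is dense, then $\norm f_\mJ=\norm f_1$ for all $f\in L^1(G)$.
\item If $\norm f_1\le C\norm f_\mJ$ for all $f\in\mJ$, then $\overline U\in\Omega_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $L^1(G)$ embeds isometrically in $M(bG)$, the norm $\norm f_1$ is the supremum of $\norm{f*P}_b$ over $\norm P_b\le1$. The quantity $\norm{f*(\gamma P)}_b$ is continuous in $\gamma$, and the spectrum of $\gamma P$ lies in $U$ for a dense set of $\gamma$. So we may restrict the supremum to polynomials with spectrum in $U$. Now apply \eqref{bohr}.

(ii) Suppose that the spectrum of $P$ misses $\partial U$, and let $P_U$ be the sum of the terms of $P$ with frequency in $U$. Eventually $P_Uk_\alpha\in\mJ$ and $(P_Uk_\alpha)*g=(Pk_\alpha)*g$ for all $g\in\mJ$. By \eqref{bohr}, $\norm{P_U}_b\le C\norm P_b$.

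As $\partial U$ is nowhere dense, there is a net $\lambda_\beta\to1$ in $\Gamma$ such that, for each $\gamma$, eventually $\lambda_\beta\gamma\notin\partial U$. We may assume that $w(\gamma)=\lim_\beta\one_U(\lambda_\beta\gamma)$ exists for all $\gamma$. The last inequality, applied to the polynomials $\lambda_\beta P$, shows that $w$ is a bounded multiplier of $L^1(bG)$. So $w=\widehat\nu$ for some $\nu\in M(bG)$. Note that $w=1$ on $U$ and $w=0$ off $\overline U$.

We extract the continuous part of $w$, in the manner of \cite{dLG}. Let $\mathscr C$ be the intersection of the closed convex hulls, in $L^2(|\nu|)$, of the neighbourhoods of $1$ in $\Gamma$. Let $\xi$ be the element of least norm of $\mathscr C$. As $\gamma\to1$, every weak cluster point of $\gamma\xi$ belongs to $\mathscr C$ and has norm at most $\norm\xi_2$, so it equals $\xi$. Therefore $\widehat{\xi\nu}$ is continuous on $\Gamma$. By \cite[Theorem 1.9.1]{Ru} it is the transform of a measure on $G$.

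For every neighbourhood $V$ of a point $\gamma$, the value $\widehat{\xi\nu}(\gamma)$ lies in the closed convex hull of $w(V)$. So $\widehat{\xi\nu}$ is $1$ on $U$ and $0$ off $\overline U$. By continuity it equals $\one_{\overline U}$.
\end{proof}

The next lemma is a version for ideals of the factorization in \cite{Ne}.

\begin{lemma}\label{factor}
If $U$ is dense, then every $\varphi\in L^\infty(G)$ can be written as $n\cdot\psi$ with $n\in\mJ^\bd$ and $\psi\in L^\infty(G)$.
\end{lemma}

\begin{proof}
Assume $\norm\varphi_\infty\le1$, and let $\kappa$ be the least cardinality of a cover of $G$ by compact sets. Partition $G$ into at most $\kappa$ relatively compact Borel sets, each compact set meeting countably many of them. The restrictions of $\varphi$ to these sets are integrable. So their transforms all vanish off an open subgroup $\Gamma_0$ that is a union of at most $\kappa$ compact sets. Then $\varphi$ is invariant under the compact subgroup $L=\Gamma_0^\perp$. Both $G/L$ and its dual are covered by $\kappa$ compact sets, so $G/L$ has weight at most $\kappa$. Hence $\m_L*L^1(G)$ has a dense subset $\mathscr D$ of cardinality at most $\kappa$.

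Let $a=(F,r)$ run over the directed set of pairs with $F\subseteq\mathscr D$ finite and $r\in\N$. By Lemma \ref{norming}(i) and the bipolar theorem, there is a finite convex combination $\sum_ic_{ai}\,g_{ai}\cdot\psi_{ai}$ that is within $1/r$ of $\varphi$ at each $f\in F$, where $g_{ai}$ and $\psi_{ai}$ lie in the unit balls of $\mJ$ and $L^\infty(G)$. Choose a compact set $K_a$ with $\int_{G\setminus K_a}|f*g_{ai}|\,d\m<1/r$ for all $f\in F$ and all $i$.

Fix a compact neighbourhood $V$ of $0$. There are at most $\kappa$ pairs $(a,i)$, and fewer than $\kappa$ compact sets never cover $G$. By transfinite induction we find points $x_{ai}$ such that the sets $x_{ai}+K_a+V$ are pairwise disjoint. Define $\psi(x_{ai}+x)=\psi_{ai}(x)$ for $x\in K_a$, and $\psi=0$ elsewhere. The functions $g_a=\sum_ic_{ai}\,g_{ai}(\cdot-x_{ai})$ lie in the unit ball of $\mJ$, and
\[
|\langle g_a\cdot\psi-\varphi,f\rangle|\le3/r\qquad(f\in F).
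\]
So $g_a\cdot\psi\to\varphi$ pointwise on $\m_L*L^1(G)$. As $\varphi$ is $L$-invariant, $(\m_L*g_a)\cdot\psi\to\varphi$ weak$^*$. Any weak$^*$-cluster point $n$ of $(\m_L*g_a)$ has the required property.
\end{proof}

\begin{theorem}\label{noncompact}
Let $G$ be a noncompact locally compact Abelian group and let $\mJ$ be a closed ideal of $L^1(G)$. The following statements are equivalent.
\begin{enumerate}
\item $\mJ$ is sAir.
\item The norms $\norm\cdot_1$ and $\norm\cdot_\mJ$ are equivalent on $\mJ$.
\item The interior of the hull of $\mJ$ belongs to $\Omega_\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (ii) fails, take $f_r\in\mJ$ with $\norm{f_r}_1=1$ and $\norm{f_r}_\mJ\to0$. After translation, we may assume that the $f_r$ have three quarters of their mass on pairwise disjoint compact sets. There is then $\varphi\in L^\infty(G)$ with $|\langle\varphi,f_r\rangle|\ge1/2$ for all $r$. So a weak$^*$-cluster point $q$ of $(f_r)$ is nonzero. Since $\norm{f_rn}\le\norm{f_r}_\mJ\norm n$ for $n\in\mJ^\bd$, it is a left annihilator. By Lemma \ref{ann}, (i) implies (ii).

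The interior of the hull is $\Gamma\setminus\overline U$, so (ii) implies (iii) by Lemma \ref{norming}(ii).

Assume (iii), and let $\eta$ be the idempotent measure with $\widehat\eta=\one_{\Gamma\setminus\overline U}$. Then $\mJ$ is a direct summand of the closed ideal $\mJ\oplus\eta*L^1(G)$, whose hull is nowhere dense. We may therefore assume that $U$ is dense. If $q$ is a left annihilator and $\varphi=n\cdot\psi$ as in Lemma \ref{factor}, then $\langle q,\varphi\rangle=\langle qn,\psi\rangle=0$. So $q=0$, and (i) follows from Lemma \ref{ann}.
\end{proof}

\section{Concrete examples}

\subsection{The classical groups}

By Theorem \ref{compact}, $L^1_E(\T)$ is sAir exactly when $E$ is obtained from a periodic set by deleting finitely many points and adding a $\Lambda(1)$-set. Adding and deleting are thus far from symmetric.

\begin{example}\label{lac}
If $S\subseteq\Z$ is infinite and has density zero, then $L^1_{\Z\setminus S}(\T)$ is not sAir. This applies to the powers of $2$, the squares and the primes.
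\end{example}

\begin{proof}
Suppose that $\Z\setminus S=R\cup F$ with $R\in\Omega_\Z$. Then $\Z\setminus R$ is an infinite member of $\Omega_\Z$, so it contains an infinite arithmetic progression. Since $S$ has density zero, $F$ contains arbitrarily long arithmetic progressions. By \cite[Theorem 4.1]{Ru60}, $F$ is not a $\Lambda(1)$-set.
\end{proof}

\begin{example}
If $G$ is $\R^d$ or $\Z^d$, then $\Omega_\Gamma=\{\emptyset,\Gamma\}$. So a nonzero closed ideal of $L^1(G)$ is sAir if and only if its hull has empty interior. The Hardy space $H^1(\R)$ is not sAir under convolution. On the other hand, every closed ideal of $\ell^1(\Z)$ whose hull is a Cantor set is sAir, whether or not the hull is a set of synthesis. By \cite{LRW}, none of these ideals has a bai.
\end{example}

\subsection{A compact non-Abelian group}\label{s:nonab}

Let $G=S_3^\N$, where $S_3$ is the group of permutations of $\{1,2,3\}$. Let $\pi_n$ be the two-dimensional irreducible representation of the $n$-th factor, regarded as a representation of $G$. In contrast with Example \ref{lac}, deleting these representations from $\widehat G$ does not destroy strong Arens irregularity.

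\begin{theorem}\label{nonab}
The closed ideal $\mJ=\{f\in L^1(G):\pi_n(f)=0\text{ for all }n\}$ is sAir. It is not the direct sum of a closed ideal with a bai and a reflexive closed ideal.
\end{theorem}

\begin{proof}
For $j=1,2,3$, let $H_j$ be the subgroup of those $x\in G$ whose coordinates all fix $j$, and let $\m_j$ be its Haar measure. Let $c\in G$ have the same $3$-cycle in every coordinate, and put $\rho=\delta_e+\delta_c+\delta_{c^2}$. Then $\pi_n(\rho)=0$. The operators $\pi_n(\m_j)$ are the projections onto three lines at equal angles in the plane, so $\pi_n(\delta_e-\frac23\sum_j\m_j)=0$ as well.

We first prove that, for $f\in L^1(G)$ with $\norm f_1\le1$ and any Borel set $A$,
\begin{equation}\label{hyper}
\int_A|f*\m_j|\,d\m\le\norm{f*\m_j*\rho}_1+10\,\m(A)^{1/5}.
\end{equation}
A right $H_j$-invariant function is a function of the sequence $(x_n(j))_n$. For $i\ne j$, the pair $(x_n(i),x_n(j))$ is uniformly distributed on the pairs of distinct points. The associated Markov operator on $\{1,2,3\}$ sends $a+g$ to $a-g/2$, where $a$ is constant and $g$ has mean zero. If $a$ and $g$ are real and $v=\Ex g^2$, then $g^2\le3v$, and
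\[
\Ex(a-g/2)^4\le a^4+\tfrac32a^2v+\tfrac{\sqrt3}2|a|v^{3/2}+\tfrac3{16}v^2\le(a^2+v)^2 .
\]
So this operator is a contraction from $L^2$ to $L^4$. By Minkowski's inequality the same holds for its tensor powers, as in \cite{Bo}. Therefore $\m(B\cap B')\le\m(B)^{1/2}\m(B')^{3/4}$ whenever $B$ and $B'$ are right invariant under two different subgroups $H_i$.

The functions $u=f*\m_j$, $u'=u*\delta_c$ and $u''=u*\delta_{c^2}$ have norm at most one and are right invariant under three different subgroups $H_i$. So each of $\min(|u|,|u'|)$ and $\min(|u|,|u''|)$ exceeds $\lambda$ on a set of measure at most $\lambda^{-5/4}$. Its integral over $A$ is then at most $5\,\m(A)^{1/5}$. Now \eqref{hyper} follows from
\[
|u|\le|u+u'+u''|+\min(|u|,|u'|)+\min(|u|,|u''|).
\]

Let $q\in\mJ^\bd$ be a left annihilator with $\norm q\le1$. Suppose that a measure $\mu$ satisfies $\pi_n(\mu)=0$ for all $n$. If $(e_\alpha)$ is a bai of $L^1(G)$ and $p\in\mJ^\bd$ is a weak$^*$-cluster point of $(\mu*e_\alpha)$, then $q*\mu=qp=0$. Here $q\mapsto q*\mu$ is the second adjoint of convolution. Thus
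\[
q*\m_j*\rho=0\quad(j=1,2,3),\qquad q=\tfrac23\sum_jq*\m_j .
\]
By the theorems of Goldstine and Mazur, $q$ is the weak$^*$-limit of a net $(f_\beta)$ in the unit ball of $\mJ$ with $\norm{f_\beta*\m_j*\rho}_1\to0$. So \eqref{hyper} gives $|\langle q*\m_j,\one_A\rangle|\le10\,\m(A)^{1/5}$. Hence $q*\m_j$ is countably additive and belongs to $L^1(G)$. Then $q\in\mJ$ and $q*q^*=0$, so $q=0$.

We have shown that the span of $\mJ^\bd\cdot\mJ^*$ is dense in $\mJ^*$. By \cite[Theorem 6.2(i)]{EFG2}, a left faithful closed ideal of $L^1(G)$ with this property is left strongly Arens irregular. Since $\mJ$ is a $*$-algebra, it is sAir.

Suppose now that $\mJ=\mJ_0\oplus\mJ_1$, where $\mJ_0$ has a bai and $\mJ_1$ is reflexive. Let $\delta_e-\eta$ be a weak$^*$-cluster point of that bai in $M(G)$. Put $\xi_n=\frac12\operatorname{tr}\pi_n$, and $\xi_S=\prod_{n\in S}\xi_n$ for finite $S\subseteq\N$. Each $\xi_S$ is a normalized irreducible character. So $\int\xi_S\,d\eta$ is $0$ if $\xi_S\in\mJ_0$, and $1$ otherwise. In particular $\int\xi_n\,d\eta=1$ for all $n$.

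If $|S|\ge2$, then $\xi_S$ belongs to $\mJ_0$ or to $\mJ_1$. It is supported on a set of measure $2^{-|S|}$, and the unit ball of $\mJ_1$ is uniformly integrable. Hence there is $k_0$ such that $\int\xi_S\,d\eta=0$ whenever $|S|\ge k_0$.

Let $\xi$ be a weak cluster point of $(\xi_n)$ in $L^2(|\eta|)$. Then $-1\le\xi\le1$, and iterated limits give $\int\xi\,d\eta=1$ and $\int\xi^k\,d\eta=0$ for $k\ge k_0$. This is impossible, because the function $t$ is a uniform limit on $[-1,1]$ of polynomials divisible by $t^{k_0}$.
\end{proof}

\begin{remark}
Theorem \ref{compact} describes the sAir ideals of the Fourier algebra $A(\Gamma)$ of a discrete Abelian group. We do not know whether the equivalence of (i) and (iii) in that theorem holds in $A(\Gamma)$ for every discrete amenable group. Commutativity is used in an essential way in both Proposition \ref{detect} and Theorem \ref{raj}.
\end{remark}

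\begin{thebibliography}{99}

\bibitem{A} R. Arens, \emph{The adjoint of a bilinear operation}, Proc. Amer. Math. Soc. \textbf{2} (1951), 839--848.

\bibitem{BE} G. F. Bachelis and S. E. Ebenstein, \emph{On $\Lambda(p)$ sets}, Pacific J. Math. \textbf{54} (1974), 35--38.

\bibitem{BLP} J. Baker, A. T.-M. Lau and J. Pym, \emph{Module homomorphisms and topological centres associated with weakly sequentially complete Banach algebras}, J. Funct. Anal. \textbf{158} (1998), 186--208.

\bibitem{Bo} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), no. 2, 335--402.

\bibitem{DL} H. G. Dales and A. T.-M. Lau, \emph{The second duals of Beurling algebras}, Mem. Amer. Math. Soc. \textbf{177} (2005), no. 836.

\bibitem{dLG} K. de Leeuw and I. Glicksberg, \emph{The decomposition of certain group representations}, J. Analyse Math. \textbf{15} (1965), 135--192.

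\bibitem{EFG1} R. Esmailvandi, M. Filali and J. Galindo, \emph{Arens regularity of ideals of the group algebra of a compact Abelian group}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{155} (2025), 718--734.

\bibitem{EFG2} R. Esmailvandi, M. Filali and J. Galindo, \emph{Special subsets of discrete groups and Arens regularity of ideals in Fourier and group algebras}, arXiv:2404.00296.

\bibitem{FG} M. Filali and J. Galindo, \emph{$\ell^1$-bases, algebraic structure and strong Arens irregularity of Banach algebras in harmonic analysis}, arXiv:2412.15029.

\bibitem{GM} C. C. Graham and O. C. McGehee, \emph{Essays in commutative harmonic analysis}, Springer, New York, 1979.

\bibitem{Ha} K. E. Hare, \emph{An elementary proof of a result on $\Lambda(p)$ sets}, Proc. Amer. Math. Soc. \textbf{104} (1988), 829--834.

\bibitem{HP} B. Host and F. Parreau, \emph{Sur un probl\`eme de I. Glicksberg: les id\'eaux ferm\'es de type fini de $M(G)$}, Ann. Inst. Fourier \textbf{28} (1978), no. 3, 143--164.

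\bibitem{IPU} N. I\c{s}\i k, J. Pym and A. \"Ulger, \emph{The second dual of the group algebra of a compact group}, J. London Math. Soc. (2) \textbf{35} (1987), 135--148.

\bibitem{LL} A. T.-M. Lau and V. Losert, \emph{On the second conjugate algebra of $L_1(G)$ of a locally compact group}, J. London Math. Soc. (2) \textbf{37} (1988), 464--470.

\bibitem{LRW} T.-S. Liu, A. van Rooij and J.-K. Wang, \emph{Projections and approximate identities for ideals in group algebras}, Trans. Amer. Math. Soc. \textbf{175} (1973), 469--482.

\bibitem{Ne} M. Neufang, \emph{A unified approach to the topological centre problem for certain Banach algebras arising in abstract harmonic analysis}, Arch. Math. (Basel) \textbf{82} (2004), 164--171.

\bibitem{Oh} P. Ohrysko, \emph{Strongly small-2 sets that are not Riesz sets on compact abelian groups}, arXiv:2609.12628.

\bibitem{Ru60} W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

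\bibitem{Ru} W. Rudin, \emph{Fourier analysis on groups}, Interscience, New York, 1962.

\bibitem{U} A. \"Ulger, \emph{Characterizations of Riesz sets}, Math. Scand. \textbf{108} (2011), 264--278.

\end{thebibliography}

\end{document}
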